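\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakX}{{\mathfrak X}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\rF}{{\mathrm F}}
\newcommand{\rL}{{\mathrm L}}
\newcommand{\rM}{{\mathrm M}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\rS}{{\mathrm S}}
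\newcommand{\rV}{{\mathrm V}}
\newcommand{\rW}{{\mathrm W}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\Obar}{{\overline{\mathcal O}_{\Prism}}}
\newcommand{\OX}{{\widehat{\mathcal O}_X}}
\newcommand{\OC}{{\mathcal O\mathbb C}}
\newcommand{\Ainf}{{\mathbf A_{\mathrm{inf}}}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\HIG}{\operatorname{HIG}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\nil}{{\mathrm{nil}}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\proet}{{\mathrm{pro\acute et}}}

\begin{document}

\title[Hodge--Tate crystals via first-order lifts]{Hodge--Tate crystals and enhanced Higgs bundles via first-order lifts}
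\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min and Wang proved that rational Hodge--Tate crystals on a smooth formal $\calO_K$-scheme are equivalent to enhanced Higgs bundles on its generic fibre, and that they embed fully faithfully into generalised representations. We give a short proof of their theorem. The crystal attached to an enhanced Higgs bundle is defined globally by one formula involving first-order lifts. Full faithfulness follows from Tate's normalised traces after a change of variable. We use neither the Hodge--Tate stack nor locally analytic vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hodge--Tate crystals are the vector bundles over the reduced structure sheaf of the prismatic site of Bhatt and Scholze \cite{BS22}. Over a base prism, they are described locally by Higgs bundles \cite{Tia,BL22b}. Over the ring of integers $\calO_K$ of a $p$-adic field, they are described by Sen operators \cite{GMW23,BL22a,AHLB1}. For a smooth formal scheme over $\calO_K$ both structures are present. Min and Wang \cite{MW} showed that after inverting $p$ the resulting description is global, and compatible with the $p$-adic Simpson correspondence.

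Their description is first obtained in coordinates. To glue it, they embed both sides into generalised representations, so that the gluing depends on the Simpson correspondence and on Sen theory over the Kummer tower. In this paper we construct the equivalence in the opposite direction, where it has a formula without coordinates. The gluing then needs no Galois theory, and the same formula gives the compatibility with the Simpson correspondence. We also give short proofs of the remaining parts of the theorem.

\subsection{Main result}
The notation is fixed in \S\ref{ss:notation}. In particular $E$ is the minimal polynomial of a uniformizer $\pi$ of $K$, and $a=E'(\pi)$.

\subsubsection{Statement of the theorem}
Let $\frakX$ be a smooth formal $\calO_K$-scheme and $X$ its generic fibre.

\begin{dfn}[\cite{MW}]\label{dfn:higgs}
(1) An \emph{enhanced Higgs bundle} on $X$ is a vector bundle $\calH$ with a nilpotent Higgs field $\theta:\calH\to\calH\otimes\Omega^1_X\{-1\}$ and a linear endomorphism $\phi$ such that
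\[[\phi,\theta]=-a\theta\qquad\text{and}\qquad\lim_{k\to\infty}\prod_{j=0}^{k-1}(\phi+ja)=0.\]
They form a category $\HIG^{\nil}_*(X)$, and $\HIG^{\nil}_*(\frakX)$ is defined likewise. We write $\HIG(\calH,\theta)$ for the Higgs complex, and $\HIG(\calH,\theta,\phi)$ for the fibre of its endomorphism given by $\phi+qa$ in degree $q$.

(2) $\HIG_{G_K}(X_C)$ is the category of vector bundles $\calH$ on $X_C$ with a continuous semilinear $G_K$-action and an equivariant nilpotent Higgs field $\calH\to\calH\otimes\Omega^1_X(-1)$.
\end{dfn}

\begin{thm}[{\cite[Thm.~1.1]{MW}}]\label{thm:main}
There is a commutative diagram of fully faithful functors
\begin{equation}\label{eq:diagram}
\xymatrix@C=1cm{
\Vect((\frakX)_{\Prism},\Obar\ip)\ar[rr]^-{\rho}_-{\simeq}\ar[d]_{\Res}&&\HIG^{\nil}_*(X)\ar[d]^{\rF}\ar[ld]_{\rF_S}\\
\Vect((\frakX)^{\perf}_{\Prism},\Obar\ip)\ar[r]^-{\rL}_-{\simeq}&\Vect(X_{\proet},\OX)\ar[r]^-{\rS}_-{\simeq}&\HIG_{G_K}(X_C)
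}
\end{equation}
whose horizontal arrows are equivalences. Here $\Res$ is restriction to perfect prisms and $\rF$ is the functor of Construction \ref{cons:F}. The functors respect ranks, tensor products and duals, involve no choice other than $\pi$, and are functorial in $\frakX$. Moreover:
\begin{enumerate}
\item $\rS$ and $\rL$ preserve cohomology, in the sense of Theorems \ref{thm:simpson} and \ref{thm:perfect}.
\item If $\frakX$ is small affine, a framing refines $\rho$ to an equivalence $\Vect((\frakX)_{\Prism},\Obar)\simeq\HIG^{\nil}_*(\frakX)$. Both this equivalence and $\rho$ preserve cohomology, in the sense of Theorem \ref{thm:local}.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:history}
The closest earlier works are the following.
\begin{enumerate}
\item The proof in \cite{MW} uses the decompletion systems of Diao--Lan--Liu--Zhu, explicit computations with stratifications and bicosimplicial complexes, and a relative form of the locally analytic Sen theory of \cite{Gao,GMW23}. The generalisation to de Rham crystals in \cite{GMW24} globalises in the same way.
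\item Ansch\"utz, Heuer and Le Bras \cite{AHLB1,AHLB2,AHLB3} work with the Hodge--Tate stack. They obtain full faithfulness from the Galois cohomology of period rings. They compare the stack with gerbes of square-zero lifts over a perfectoid base, and deduce the global statement over $K$ from the Simpson functor over $C$, in a way similar to \cite{MW}.
\item Generalised representations have recently been described by the analytic Hodge--Tate stack \cite{ALRS}; see also the survey \cite{Bha}.
\end{enumerate}
These works contain further results, on perfect complexes and on the essential image of $\rF_S$ for example, which we do not address. We use none of their theorems. The results that we quote are listed in \S\ref{sec:recollection}.
\end{rmk}

\subsubsection{The global construction}
Let $(B,J)$ be a prism over an affine open $\Spf(R^+)\subset\frakX$. A \emph{marking} of $B$ is a pair $(f,s)$, where $f$ is a map from the Breuil--Kisin prism to $B$ and $s:R^+\ip\to(B/J^2)\ip$ lifts the structure map. No compatibility with Frobenius is imposed on $s$. To an enhanced Higgs bundle $\calH$ and two markings we attach the automorphism
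\begin{equation}\label{eq:intro}
\exp\Big(\Big\langle\theta,\frac{s_0-s_1}{f_0(E)}\Big\rangle\Big)\circ\Big(\frac{f_1(E)}{f_0(E)}\Big)^{-\phi/a}
\end{equation}
of the pullback of $\calH$ to $(B/J)\ip$. This is a cocycle, so it defines a crystal on all of $\frakX$. That we get an equivalence can then be checked locally.

\subsubsection{The local arguments}
In coordinates, a crystal is a representation of an explicit group with divided power coordinates. We classify these representations by the Maurer--Cartan equation, and compute their cohomology by the Poincar\'e lemma. For the Simpson correspondence, one successive approximation over $C$ suffices. No decompletion in the arithmetic direction is needed.

\subsubsection{The Sen operator}
On $\rF(\calH)$ the Galois group acts through $\psi(g)^{-\phi/a}$, where $\psi$ is a cocycle that differs from the cyclotomic character $\chi$ by a coboundary. On an open subgroup we can therefore conjugate this action to $\chi(g)^{-\phi/a}$. Tate's traces then show that $\phi$ kills every invariant vector, which gives full faithfulness.

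\begin{rmk}\label{rmk:credit}
Several ideas are borrowed. Twisting a Higgs bundle by exponentials of differences of lifts goes back to \cite{Fal,OV,LSZ}. The torsor of lifts is central in \cite{AGT,AGT26}, and it is related to the Hodge--Tate stack in \cite{AHLB2}. The group of \S\ref{sec:local} and its computation by Witt vectors are due to Bhatt and Lurie \cite[\S9]{BL22b}; compare \cite{Tia}. The argument of \S\ref{ss:cohomology} is that of van Est. The approximation in Proposition \ref{prop:decompletion} is that of Sen and Faltings \cite{Fal}, and nilpotence is deduced from Galois equivariance in \cite{LZ,Tsu,AHLB2}. Our comparison of $\psi$ with $\chi$ is close to the comparison of two period rings in \cite{AHLB1}. To our knowledge, the new points are the direct construction \eqref{eq:intro} on the absolute prismatic site and the proof of full faithfulness in \S\ref{sec:sen}.
\end{rmk}

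\subsection{Organization}
After the recollections of \S\ref{sec:recollection}, we treat $\rS$ in \S\ref{sec:simpson}, the local form of $\rho$ in \S\ref{sec:local}, and $\rL$ in \S\ref{sec:perfect}. These three sections are independent of each other. In \S\ref{sec:global} we construct $\rho$ and show that \eqref{eq:diagram} commutes. Full faithfulness is proved in \S\ref{sec:sen}.

\subsection{Conventions and Notations}\label{ss:notation}
The field $K$ is complete and discretely valued, of characteristic $0$, with perfect residue field $\kappa$ of characteristic $p$. We put $W=\rW(\kappa)$ and $C=\widehat{\overline K}$, and write $G_K$ for the absolute Galois group and $\chi$ for the cyclotomic character. The Breuil--Kisin prism is $(\frakS,(E))$, where $\frakS=W[[u]]$ and $\delta(u)=0$. The twist $\{1\}$ has basis $E$.

Choose compatible systems $\epsilon=(\zeta_{p^n})_n$ and $\pi^\flat=(\pi^{1/p^n})_n$. The Tate twist $(1)$ has basis $t=\log[\epsilon]$. Define $c(g)\in\bZ_p$ by $g(\pi^\flat)=\epsilon^{c(g)}\pi^\flat$. Let $f_\pi:\frakS\to\Ainf(\calO_C)$ be the map $u\mapsto[\pi^\flat]$. We denote by $\mu$ and $\psi(g)$ the images in $C^\times$ of $t/f_\pi(E)$ and $g(f_\pi(E))/f_\pi(E)$. From $g(t)=\chi(g)t$ and Taylor's formula we get
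\begin{equation}\label{eq:psi}
\psi(g)=\chi(g)\,\mu/g(\mu)=1+\pi a\mu c(g).
\end{equation}
In the notation of \cite{MW}, $\mu=(\zeta_p-1)\lambda$.

As in \cite{MW}, smooth formal schemes are $p$-adic, separated and topologically of finite type. We call $\Spf(R^+)$ \emph{small} if it admits a \emph{framing}, that is, a $p$-completely \'etale map $\calO_K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle\to R^+$. We put $R=R^+\ip$. Small affine opens form a basis of $\frakX$.

Prisms $(B,J)$ are bounded, and $\overline B=B/J$. A Hodge--Tate crystal (resp.\ a rational one) assigns to each prism of the site a finite projective module over $\overline B$ (resp.\ $\overline B\ip$), compatibly with base change. A generalised representation is a finite locally free $\OX$-module on $X_{\proet}$.

\section{Recollection of foundational results}\label{sec:recollection}

Besides the basic formalism of prisms \cite[\S\S2--3]{BS22} and of the pro-\'etale site \cite{Sch}, we use the following results.

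\begin{fact}\label{fact:prism}
(1) Let $(B,J)$ be a prism and $b_0,\dots,b_d\in B$. Give $B[x_0,\dots,x_d]$ the $\delta$-structure with $\delta(x_i)=0$. Its prismatic envelope along $(J,x_0-b_0,\dots,x_d-b_d)$ exists and is $(p,J)$-completely flat over $B$. If $J=(\xi)$, it is obtained by freely adjoining the $(x_i-b_i)/\xi$ as a $\delta$-ring and completing \cite[Prop.~3.13]{BS22}.

(2) For a $\bZ_{(p)}$-algebra $S$, the elements $z\in\rW(S)$ with $F(z)=0$ correspond naturally to ring maps $\bZ_{(p)}[Z^n/n!:n\geq1]\to S$, the image of $Z$ being the zeroth component of $z$ (\cite[\S3.2]{Dri}, \cite[\S3.4]{BL22a}).

(3) The functor $B\mapsto\overline B$ identifies perfect prisms with perfectoid rings \cite[Thm.~3.10]{BS22}. The generic fibre of a perfectoid ring is affinoid perfectoid, possibly empty. If $\Spa(S,S^+)$ is affinoid perfectoid over $\mathbb Q_p$, then $S^+$ is a perfectoid ring (\cite[Lem.~3.20, 3.21]{BMS}, \cite[\S2.1]{CS}).
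\end{fact}

\begin{fact}\label{fact:descent}
(1) Finite projective modules over $\overline B$, and over $\overline B\ip$, satisfy descent for flat covers of prisms, with exact augmented \v Cech complexes (\cite{Mat}, \cite[\S2]{BS23}). Hence crystals may be constructed on any covering sieve of the final object, and have no higher cohomology on any prism. This applies to both $(\frakX)_\Prism$ and $(\frakX)_\Prism^\perf$.

(2) On an affinoid perfectoid space, pro-\'etale vector bundles and $v$-vector bundles are both equivalent to finite projective modules, and have no higher cohomology (\cite[\S3.5]{KL}, \cite[\S17.1]{SW}). Hence generalised representations are equivalent to $v$-vector bundles, with the same cohomology.
\end{fact}

\begin{notation}\label{nota:toric}
An affinoid $X=\Spa(R,R^+)$ over $K$ is \emph{toric} if it is equipped with a map $(T_1,\dots,T_d)$ to the unit torus that is a composite of rational embeddings and finite \'etale maps. Smooth rigid spaces are locally toric. Let $X_n\to X$ be obtained by adjoining the $T_i^{1/p^n}$, and let $X_\infty=\varprojlim_nX_{n,C}$. By \cite[Lem.~4.5]{Sch}, $X_\infty$ is affinoid perfectoid with ring of functions
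\[R_\infty=\widehat{\bigoplus}_{\alpha}\,R_C\,T^\alpha,\qquad R_C=R\widehat\otimes_KC,\qquad\alpha\in(\bZ\ip\cap[0,1))^d.\]
It is Galois over $X$ with group $\Gamma\rtimes G_K$, where $\Gamma=\bigoplus_i\bZ_p\gamma_i$. Here $\gamma_i$ multiplies $T_i^{1/p^n}$ by $\zeta_{p^n}$ and fixes the other variables, $G_K$ fixes the $T^\alpha$, and $g\gamma_ig^{-1}=\gamma_i^{\chi(g)}$. By Fact \ref{fact:descent}(2), generalised representations on $X$ (resp.\ $X_C$) are finite projective $R_\infty$-modules with a continuous semilinear action of $\Gamma\rtimes G_K$ (resp.\ $\Gamma$).
\end{notation}

\begin{fact}[{\cite[\S6, especially Cor.~6.15 and Prop.~6.16]{Sch}}]\label{fact:OC}
Let $X$ be a smooth rigid space over $K$, and let $\nu:X_\proet/X_C\to X_{C,\et}$ be the projection. The sheaf $\OC=\mathrm{gr}^0\calO\mathbb B_\dR$ carries a Higgs field $\Theta=\mathrm{gr}^0\nabla$ whose Higgs complex resolves $\OX$, and $\rR\nu_*\OC=\calO_{X_C}$. If $X$ is toric, then over $X_\infty$ we have
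\[\OC=\OX[Y_1,\dots,Y_d],\qquad Y_i=\frac1t\log\frac{[T_i^\flat]}{T_i},\qquad\Theta=-\sum_i\frac{\partial}{\partial Y_i}\otimes\frac{\dlog T_i}{t}.\]
In particular $\gamma_i(Y_j)=Y_j+\delta_{ij}$ and $g(Y_j)=\chi(g)^{-1}Y_j$.
\end{fact}

\begin{fact}[{\cite[\S3]{Tat}}]\label{fact:tate}
Let $L/K$ be finite, $L_n=L(\zeta_{p^n})$ and $L_\infty=\bigcup_nL_n$. Then $C^{G_L}=L$, $C^{G_{L_\infty}}=\widehat L_\infty$, and $C(k)^{G_L}=0$ for $k\neq0$. The normalised traces extend to $G_L$-equivariant $L$-linear maps $\tau_n:\widehat L_\infty\to L_n$. These are uniformly bounded and converge pointwise to the identity.
\end{fact}

Every $K$-Banach space $H$ has an orthonormal basis for an equivalent norm. So Fact \ref{fact:tate} remains valid after applying $H\widehat\otimes_K-$.

\section{The Simpson correspondence for smooth rigid spaces over \texorpdfstring{$K$}{K}}\label{sec:simpson}

Throughout this section, $X$ is any smooth rigid space over $K$.

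\begin{thm}\label{thm:simpson}
The functor $\rS(\calL)=(\nu_*(\calL\otimes\OC),\nu_*(1\otimes\Theta))$ is an equivalence
\[\Vect(X_\proet,\OX)\simeq\HIG_{G_K}(X_C).\]
It respects ranks, tensor products, duals and pullbacks. There are natural quasi-isomorphisms
\begin{align*}
\rR\Gamma(X_{C,\proet},\calL)&\simeq\rR\Gamma(X_{C,\et},\HIG(\rS(\calL))),\\
\rR\Gamma(X_{\proet},\calL)&\simeq\rR\Gamma(G_K,\rR\Gamma(X_{C,\et},\HIG(\rS(\calL)))),
\end{align*}
of which the first is $G_K$-equivariant.
\end{thm}

\subsection{The local correspondence}
For a nilpotent Higgs bundle $(\calH,\theta)$ on $X_C$, define a sheaf on $X_\proet/X_C$ by
\[\rV(\calH)=(\calH\otimes_{\calO_{X_C}}\OC)^{\theta\otimes1+1\otimes\Theta=0}.\]
Suppose that $X$ is toric. Put $H=\calH(X_C)$ and $\theta=\sum_i\theta_i\otimes\dlog T_i/t$. Over $X_\infty$, the sheaf $\rV(\calH)$ consists of the polynomial solutions of $\partial v/\partial Y_i=\theta_iv$. Since the $\theta_i$ are nilpotent and commute, it follows that
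\begin{equation}\label{eq:V}
\exp\Big(\sum_i\theta_iY_i\Big):H\otimes_{R_C}\OX\xrightarrow{\ \sim\ }\rV(\calH)\qquad\text{over }X_\infty.
\end{equation}
Under this isomorphism $\gamma_i$ acts by $\exp(\theta_i)\otimes\gamma_i$.

For general $X$, we conclude that $\rV(\calH)$ is a generalised representation on $X_C$, and that $\rV(\calH)\otimes\OC=\calH\otimes\OC$ compatibly with the Higgs fields. Fact \ref{fact:OC} and the projection formula give
\begin{equation}\label{eq:RnuV}
\rR\nu_*(\rV(\calH)\otimes\OC)=\calH,\qquad\rR\nu_*\rV(\calH)\simeq\HIG(\calH,\theta).
\end{equation}

\begin{prop}\label{prop:decompletion}
Let $\calL\in\Vect(X_\proet,\OX)$. \'Etale locally on $X_C$, it is isomorphic to $\rV(\calH)$ for a nilpotent Higgs bundle $\calH$.
\end{prop}

\begin{proof}
We may replace $K$ by a finite extension and $X$ by the members of an \'etale cover. So let $X$ be toric, and put $M=\calL(X_\infty)$. This module is free on a finite rational cover of $X_\infty$. After enlarging $K$, the cover comes from some $X_n$, which is toric with coordinates $T_i^{1/p^n}$. We may thus assume that $M$ is free, of rank $r$. In a basis, $\Gamma$ acts by a continuous cocycle $U_\gamma\in\mathrm{GL}_r(R_\infty)$.

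Let $\Lambda_0\subset R_C$ be a ring of definition containing $\calO_C$ and the $T_i^{\pm1}$. Put
\[\Lambda=\Lambda_0\oplus\Lambda',\qquad\Lambda'=\widehat\bigoplus_{\alpha\neq0}\Lambda_0T^\alpha.\]
By continuity, $U_\gamma\in1+p^2\Mat_r(\Lambda)$ for $\gamma$ in some subgroup $p^n\Gamma$. Replace $X$ by $X_n$ and $\Lambda_0$ by $\Lambda_0[T_1^{1/p^n},\dots,T_d^{1/p^n}]$. This does not change $\Lambda$, so we may assume that $U_\gamma\equiv1\bmod p^2$ for all $\gamma\in\Gamma$.

For each $\alpha\neq0$, some element of $\Gamma$ multiplies $T^\alpha$ by $\zeta_p$. An abelian group acts trivially on its own cohomology. Hence $\mathrm H^1(\Gamma,\Lambda'/p^2)$ is killed by $\zeta_p-1$, and so by $p$.

We first change the basis so that $U_\gamma\in1+p^2\Mat_r(\Lambda_0)$. Suppose that
\[U_\gamma=U^0_\gamma+p^mU'_\gamma,\qquad U^0_\gamma\in1+p^2\Mat_r(\Lambda_0),\quad U'_\gamma\in\Mat_r(\Lambda')\]
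for some $m\geq2$, as is the case for $m=2$. The $\Lambda'$-component of $U_{\gamma\gamma'}=U_\gamma\gamma(U_{\gamma'})$, read modulo $p^{m+2}$, says that $U'$ is an additive cocycle modulo $p^2$. Thus $pU'_\gamma\equiv Q-\gamma(Q)\bmod p^2$ for some $Q\in\Mat_r(\Lambda')$. For $V=1+p^{m-1}Q$ we obtain
\[V^{-1}U_\gamma\gamma(V)=(V^{-1}U_\gamma V)(V^{-1}\gamma(V))\equiv U_\gamma(1-p^mU'_\gamma)\equiv U^0_\gamma\mod p^{m+1}.\]
So the change of basis $V$ replaces $m$ by $m+1$. The product of these changes of basis converges, and gives the required basis.

Let $H$ be its $R_C$-span, so that $M=\widehat\bigoplus_\alpha HT^\alpha$. On $H$ we have $\gamma_i=\exp(\theta_i)$, where the $\theta_i=\log U_{\gamma_i}$ are commuting $R_C$-linear maps. We claim that
\[H=\{x\in M:\ (p^{-2n}(\gamma-1)^nx)_{n\geq0}\text{ is bounded for every }\gamma\in\Gamma\}.\]
Indeed, $\gamma-1$ has norm at most $|p|^2$ on $H$. On the other hand, if $\gamma(T^\alpha)=\zeta_pT^\alpha$, then $\gamma-1$ multiplies all norms on $HT^\alpha$ by $|\zeta_p-1|>|p|^2$.

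Since $G_K$ normalises $\Gamma$, the claim shows that it preserves $H$. Then $g\theta_ig^{-1}=\chi(g)\theta_i$. The coefficients $c_k=\operatorname{tr}(\wedge^k\theta_i)\in R_C$ therefore satisfy $g(c_k)=\chi(g)^kc_k$, and they vanish for $k\geq1$ by Fact \ref{fact:tate}. By the Cayley--Hamilton theorem, $\theta_i$ is nilpotent. Now \eqref{eq:V} identifies $M$, with its $\Gamma$-action, with the sections of $\rV(H,\sum_i\theta_i\otimes\dlog T_i/t)$ over $X_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simpson}}
The sheaf $\rS(\calL)$ is a nilpotent Higgs bundle, and the map $\rS(\calL)\otimes\OC\to\calL\otimes\OC$ is an isomorphism over $X_C$. Indeed, both assertions are \'etale local, so they follow from Proposition \ref{prop:decompletion} and \eqref{eq:RnuV}. We thus have canonical isomorphisms
\[\rV(\rS(\calL))=\calL|_{X_C},\qquad\rS(\rV(\calH))=\calH.\]
They respect $G_K$-equivariant structures.

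It remains to match the continuity conditions. Let $X$ be toric and let $\calH$ be $G_K$-equivariant. The operators $\theta_iY_i$ commute with $G_K$, so \eqref{eq:V} identifies $\rV(\calH)(X_\infty)$ with $H\otimes_{R_C}R_\infty$ with the diagonal $G_K$-action. Hence $G_K$ acts continuously on $H$ if and only if $\Gamma\rtimes G_K$ acts continuously on $\rV(\calH)(X_\infty)$. By Notation \ref{nota:toric}, this is the condition for $\rV(\calH)$ to descend to $X_\proet$. The descent is unique, so it glues, and $\rS$ is an equivalence with inverse $\rV$.

For a morphism $h:X'\to X$, there are natural maps
\[h^*\rV(\calH)\to\rV(h^*\calH),\qquad\rV(\calH)\otimes\rV(\calH')\to\rV(\calH\otimes\calH').\]
They are isomorphisms after the faithfully flat base change to $\OC$, hence isomorphisms. Compatibility with duals follows, and ranks are preserved by \eqref{eq:V}.

The first quasi-isomorphism is given by \eqref{eq:RnuV}. The second follows by descent along the $G_K$-torsor $X_C\to X$, that is, by taking continuous cochains. Here we use that on a toric affinoid all the complexes involved are represented by complexes of countable unions of Banach spaces. On these, the formation of continuous cochains is exact by the open mapping theorem. \qed

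\section{Hodge--Tate crystals on a small affine formal scheme}\label{sec:local}

Let $\frakX=\Spf(R^+)$ be small, with a framing $\square$. Let $A$ be the $(p,E)$-completely \'etale $\frakS\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$-algebra lifting $R^+$, with the $\delta$-structure determined by $\delta(T_i)=0$. Then $(A,(E))\in(\frakX)_\Prism$.

\begin{thm}\label{thm:local}
The functor $\bM\mapsto H=\bM(A)$ underlies equivalences
\[\rho_\square:\Vect((\frakX)_\Prism,\Obar)\simeq\HIG^\nil_*(\frakX),\qquad\rho_\square:\Vect((\frakX)_\Prism,\Obar\ip)\simeq\HIG^\nil_*(X),\]
which respect ranks, tensor products and duals. In both cases, there is a quasi-isomorphism $\rR\Gamma((\frakX)_\Prism,\bM)\simeq\HIG(H,\theta,\phi)$ that is natural in $\bM$.
\end{thm}

\subsection{The \v Cech nerve}
For two morphisms $h_0,h_1:A\to B$ of prisms over $\frakX$, define $Z(h_0,h_1)=(Z_0,\dots,Z_d)\in\overline B^{\,d+1}$ by
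\[Z_0=\frac{h_0(u)-h_1(u)}{h_0(E)},\qquad Z_i=\frac{h_0(T_i)-h_1(T_i)}{h_0(E)\,h_0(T_i)}\quad(1\leq i\leq d).\]
Taylor's formula gives $h_1(E)/h_0(E)=1-aZ_0$ in $\overline B$. Consequently
\begin{equation}\label{eq:law}
Z(h_0,h_2)=Z(h_0,h_1)*Z(h_1,h_2),\qquad\text{where }Z*Z'=Z+(1-aZ_0)Z'.
\end{equation}
Let $P\subset R[[Z_0,\dots,Z_d]]$ be the $p$-completed divided power polynomial algebra over $R^+$ on $Z_0,\dots,Z_d$. The element $1-aZ_0$ is a unit of $P$, and $*$ makes $G=\Spf(P)$ a group over $R^+$.

\begin{lem}\label{lem:nerve}
The prism $A$ covers the final object of $(\frakX)_\Prism$. If $A^\bullet$ is its \v Cech nerve, then $Z$ identifies $\Spf(\overline{A^1})$ with $G$, and $\Spf(\overline{A^\bullet})$ with the nerve of $G$.
\end{lem}

\begin{proof}
Let $(B,J)\in(\frakX)_\Prism$. As $\kappa$ is perfect, $B$ is canonically a $\delta$-$W$-algebra. As the framing is \'etale, a morphism $A\to B$ amounts to lifts of $\pi,T_1,\dots,T_d$ to $B$ that are killed by $\delta$. The coproduct of $B$ and $A$ is therefore the envelope of Fact \ref{fact:prism}(1), where the $b_i$ are any lifts of $\pi,T_1,\dots,T_d$. In particular it is $(p,J)$-completely flat over $B$. Any map from $\overline B$ to a perfect field $k$ of characteristic $p$ lifts to a map of prisms $B\to\rW(k)$, and $\rW(k)$ receives a morphism from $A$ by Teichm\"uller lifts. So the coproduct is a cover of $B$, which proves the first assertion.

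Taking $B=A$, we see that $A^1$ is the completion of the $\delta$-$A$-algebra generated by $z_0,\dots,z_d$ subject to
\begin{equation}\label{eq:relations}
\delta(u-Ez_0)=0,\qquad\delta(T_i-ET_iz_i)=0\quad(1\leq i\leq d).
\end{equation}
Let $S$ be an $R^+$-algebra in which $p$ is nilpotent. Recall that $\rW$ is right adjoint to the forgetful functor from $\delta$-rings to rings. So $\rW(S)$ is a $\delta$-$A$-algebra, and $R^+$-algebra maps $\overline{A^1}\to S$ correspond to solutions of \eqref{eq:relations} in $\rW(S)$.

By the same adjunction, an element of $\rW(S)$ killed by $\delta$ is determined by its image in $S$. Since $E$ maps to $0$ in $S$ and $\delta(u)=\delta(T_i)=0$, the equations \eqref{eq:relations} just say that $Ez_i=0$ for all $i$. The image of $E$ in $\rW(S)$ is a Verschiebung $V(v)$, and $v$ is a unit because $\delta(E)$ is. As $V(v)z=V(vF(z))$, the equations become $F(z_i)=0$. Fact \ref{fact:prism}(2) now gives $\overline{A^1}=P$.

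Finally, $A^n$ is the $n$-fold completed tensor power of $A^1$ over $A$, so $\Spf(\overline{A^n})=G^n$. These rings are $p$-torsion free, so the simplicial maps are determined by their effect on the coordinates, which is given by \eqref{eq:law}.
\end{proof}

\subsection{Crystals as enhanced Higgs modules}
Given an enhanced Higgs module $(H,\theta,\phi)$, write $\theta=\sum_i\theta_i\otimes\dlog T_i/E$ and put
\[N=-\phi/a.\]
For $w=1-aZ_0$, the binomial series is
\begin{equation}\label{eq:binomial}
w^N=\sum_{k\geq0}\ \prod_{j=0}^{k-1}(\phi+ja)\cdot\frac{Z_0^k}{k!}.
\end{equation}
Since $N\theta=\theta(N+1)$, we have the identities of power series
\begin{equation}\label{eq:rules}
w^Nw'^N=(ww')^N,\qquad w^N\theta=w\,\theta\,w^N,
\end{equation}
where $w'=1-aZ'_0$. The series \eqref{eq:binomial} converges, and \eqref{eq:rules} holds, whenever $Z_0$ and $Z'_0$ are specialised to elements of a Banach algebra whose divided powers are bounded.

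\begin{proof}[Proof of the equivalences in Theorem \ref{thm:local}]
By Fact \ref{fact:descent}(1) and Lemma \ref{lem:nerve}, a crystal (resp.\ a rational crystal) is a representation of $G$. By this we mean a finite projective module $H$ over $R^+$ (resp.\ $R$) with an element $\varepsilon\in\End(H)\otimes_{R^+}P$ such that
\begin{equation}\label{eq:rep}
\varepsilon(0)=1,\qquad\varepsilon(Z*Z')=\varepsilon(Z)\varepsilon(Z').
\end{equation}
Here $\varepsilon(Z(h_0,h_1))$ passes from the trivialisation given by $h_1$ to that given by $h_0$.

Let $\phi Z_0+\sum_{i\geq1}\theta_iZ_i$ be the linear term of $\varepsilon$. The forms $\omega_i=\rd Z_i/(1-aZ_0)$ are left invariant, and $\rd\omega_i=a\,\omega_0\wedge\omega_i$. Differentiating \eqref{eq:rep} at $Z'=0$ gives
\begin{equation}\label{eq:ode}
\rd\varepsilon=\varepsilon\,\eta,\qquad\eta=\phi\,\omega_0+\sum_{i\geq1}\theta_i\,\omega_i.
\end{equation}
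Applying $\rd$ gives $\rd\eta+\eta\wedge\eta=0$, that is,
\[[\phi,\theta_i]=-a\theta_i,\qquad[\theta_i,\theta_j]=0.\]
For every $k\geq1$ the map $\theta_i^k=-[\phi,\theta_i^k]/(ka)$ has trace zero, so $\theta_i$ is nilpotent. Solving \eqref{eq:ode} in power series, first along $Z_0=0$ and then in the variable $Z_0$, we find
\begin{equation}\label{eq:epsilon}
\varepsilon(Z)=\exp\Big(\sum_{i\geq1}\theta_iZ_i\Big)(1-aZ_0)^N.
\end{equation}
By \eqref{eq:binomial}, this series lies in $\End(H)\otimes_{R^+}P$ if and only if $\prod_{j<k}(\phi+ja)\to0$. So $(H,\theta,\phi)$ is an enhanced Higgs module, and it determines $\varepsilon$.

Conversely, for any enhanced Higgs module, \eqref{eq:epsilon} satisfies \eqref{eq:rep} by \eqref{eq:rules}. A linear map commutes with $\varepsilon$ if and only if it commutes with $\phi$ and the $\theta_i$. The linear terms of a tensor product and of a dual are given by the Leibniz rule.
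\end{proof}

\subsection{Comparison of cohomologies}\label{ss:cohomology}

\begin{proof}[End of the proof of Theorem \ref{thm:local}]
By Fact \ref{fact:descent}(1) and Lemma \ref{lem:nerve}, the cohomology of $\bM$ is computed by $\bM(A^\bullet)$, which is the standard cochain complex $C^\bullet(G,H)$. Let $\Omega^\bullet$ be the de Rham complex of $P$ in the variables $Z_i$. Its terms are free over $P$ on the forms $\omega_I=\bigwedge_{i\in I}\omega_i$, for $I\subset\{0,\dots,d\}$. Let $G$ act on $H\otimes\Omega^q$ by $\varepsilon$ on $H$ and by left translation on $\Omega^q$. Consider the double complex
\[C^n(G,H\otimes\Omega^q)=H\otimes_{R^+}\big(\Omega^q\widehat\otimes_{R^+}P^{\widehat\otimes n}\big).\]

The inclusion $R^+\to\Omega^\bullet$ is an $R^+$-linear homotopy equivalence, by integration of divided powers. So the total complex is quasi-isomorphic to $C^\bullet(G,H)$.

On the other hand, multiplication by $\varepsilon(Z)$ and the basis $(\omega_I)$ identify $H\otimes\Omega^q$ with a sum of copies of $H\otimes P$, on which $G$ acts only by translation of $P$. The augmented cochain complex of the regular representation $P$ is contractible. So the total complex is also quasi-isomorphic to the complex of invariants
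\[(H\otimes\Omega^\bullet)^G=\bigoplus_I\varepsilon H\,\omega_I.\]
By \eqref{eq:ode}, the differential of the latter is
\[\rd(\varepsilon h\,\omega_I)=\varepsilon\Big((\phi+|I|a)h\;\omega_0\wedge\omega_I+\sum_{i\geq1}\theta_ih\;\omega_i\wedge\omega_I\Big).\]
If we identify $\omega_i$ with $\dlog T_i/E$ for $i\geq1$, this complex is $\HIG(H,\theta,\phi)$.
\end{proof}

\section{Crystals on the perfect site as generalised representations}\label{sec:perfect}

From now on $\frakX$ is any smooth formal $\calO_K$-scheme.

\begin{thm}\label{thm:perfect}
The rule $\rL(\bM)(\Spa(S,S^+))=\bM(\Ainf(S^+))$, for affinoid perfectoids lying over an affine open of $\frakX$, defines an equivalence
\[\rL:\Vect((\frakX)^\perf_\Prism,\Obar\ip)\simeq\Vect(X_\proet,\OX).\]
It respects ranks, tensor products, duals and pullbacks, and there is a natural quasi-isomorphism $\rR\Gamma((\frakX)^\perf_\Prism,\bM)\simeq\rR\Gamma(X_\proet,\rL(\bM))$.
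\end{thm}

\begin{proof}
Let $\mathcal P$ be the category of formal spectra of perfectoid rings over $\frakX$, and $\mathcal A$ that of affinoid perfectoid spaces over $X$. In both, keep only the objects lying over some affine open of $\frakX$. By Fact \ref{fact:prism}(3), these are covering sieves of the final objects of $(\frakX)^\perf_\Prism$ and $X_v$. By Fact \ref{fact:descent}, the two categories in the theorem are the categories of compatible families of finite projective modules on $\mathcal P$ and on $\mathcal A$, and cohomology is the derived limit of such a family.

The functor $i:\mathcal A\to\mathcal P$, $\Spa(S,S^+)\mapsto\Spf(S^+)$, is left adjoint to the generic fibre functor $j$. The unit and the counit induce isomorphisms on rings of functions with $p$ inverted. So $\bM\mapsto\bM\circ i$ and $\calL\mapsto\calL\circ j$ are inverse equivalences, and they visibly respect the listed operations. Being a right adjoint, $j$ is cofinal. Hence $\calL$ and $\calL\circ j$ have the same derived limit.
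\end{proof}

\section{Enhanced Higgs bundles as Hodge--Tate crystals}\label{sec:global}

The aim of this section is the following theorem.

\begin{thm}\label{thm:global}
Construction \ref{cons:M} defines an equivalence
\[\rM:\HIG^\nil_*(X)\simeq\Vect((\frakX)_\Prism,\Obar\ip),\]
which respects ranks, tensor products, duals and pullbacks. Its inverse $\rho$ restricts to $\rho_\square$ on every framed affine open, and it makes \eqref{eq:diagram} commute.
\end{thm}

\subsection{Markings and the construction of \texorpdfstring{$\rho$}{rho}}
Let $(B,J)$ be a prism over an affine open $\Spf(R^+)\subset\frakX$. A \emph{lift} is a continuous $W$-algebra map
\[s:R\to(B/J^2)\ip\]
that reduces to the structure map $R\to\overline B\ip$.

\begin{lem}\label{lem:lifts}
The lifts form a torsor under $\Hom_R(\Omega^1_{R/K},(J/J^2)\ip)$.
\end{lem}

\begin{proof}
Lifts differ by continuous $W$-linear derivations, and these are $K$-linear because $K$ is finite separable over $W\ip$. It remains to find one lift. Present $R^+$ as a quotient of $Q=W\langle x_1,\dots,x_n\rangle$, and write $R=Q\ip/\mathfrak a$. Lifting the images of the $x_i$ to $B/J^2$ gives a map $Q\ip/\mathfrak a^2\to(B/J^2)\ip$. Compose it with a section of $Q\ip/\mathfrak a^2\to R$, which exists since $R$ is a smooth affinoid $W\ip$-algebra.
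\end{proof}

It follows that the set of lifts does not depend on the affine open. It also follows that if $R^+$ is framed, there is a unique lift with any prescribed lifts of the $T_i$.

\begin{dfn}
A \emph{marking} of $B$ is a pair $x=(f,s)$, where $f:\frakS\to B$ is a morphism of prisms over $\calO_K$ and $s$ is a lift. For markings $x_i=(f_i,s_i)$ and $x_j=(f_j,s_j)$, we put
\[w_{ij}=\frac{f_j(E)}{f_i(E)}\in\overline B,\qquad D_{ij}=\frac{s_i-s_j}{f_i(E)}\in\Hom_R(\Omega^1_{R/K},\overline B\ip).\]
\end{dfn}

We apply Lemma \ref{lem:nerve} to $\Spf(\calO_K)$. Together with Lemma \ref{lem:lifts}, it shows that the prisms admitting a marking form a covering sieve of the final object of $(\frakX)_\Prism$. It also shows that $w_{ij}=1-aZ_0(f_i,f_j)$, where $Z_0(f_i,f_j)$ has bounded divided powers in $\overline B\ip$.

\begin{construction}\label{cons:M}
Let $(\calH,\theta,\phi)\in\HIG^\nil_*(X)$, and let $H$ be its module of sections over $R$. For a linear form $D$ on $\Omega^1_{R/K}$, let $\theta_D$ be the contraction of $\theta$ with $D$, the twist being trivialised by $E$. In coordinates, $\theta_D=\sum_iD(\dlog T_i)\theta_i$. Define
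\[\varepsilon(x_0,x_1)=\exp(\theta_{D_{01}})\,w_{01}^N\in\End(H\otimes_R\overline B\ip).\]
The exponential is a finite sum, and $w_{01}^N$ is the convergent series \eqref{eq:binomial}. Clearly $\varepsilon(x,x)=1$. We have $w_{02}=w_{01}w_{12}$ and $D_{02}=D_{01}+w_{01}D_{12}$, so \eqref{eq:rules} gives
\[\varepsilon(x_0,x_1)\,\varepsilon(x_1,x_2)=\exp(\theta_{D_{01}}+w_{01}\theta_{D_{12}})\,(w_{01}w_{12})^N=\varepsilon(x_0,x_2).\]
For a prism $B$ admitting a marking, we set
\[\rM(\calH)(B)=\Big\{(m_x)_x\in\prod_xH\otimes_R\overline B\ip\ :\ m_{x_0}=\varepsilon(x_0,x_1)\,m_{x_1}\text{ for all }x_0,x_1\Big\}.\]
Each marking identifies this module with $H\otimes_R\overline B\ip$. A morphism of prisms carries markings to markings, compatibly with $\varepsilon$. So $\rM(\calH)$ is a crystal on our covering sieve, and hence on $(\frakX)_\Prism$ by Fact \ref{fact:descent}(1).
\end{construction}

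\begin{proof}[Proof of Theorem \ref{thm:global}, except for commutativity]
The automorphisms $\varepsilon(x_0,x_1)$ are compatible with tensor products and duals, so $\rM$ is too. It clearly preserves ranks. Given a morphism $\frakX'\to\frakX$, a marking over $\frakX'$ locally gives one over $\frakX$ by composition, with the same automorphisms $\varepsilon$. So $\rM$ commutes with pullbacks.

Both categories satisfy Zariski descent on $\frakX$. We may therefore assume that $\frakX=\Spf(R^+)$ is framed. The prism $A$ of \S\ref{sec:local} has a marking $x$ in which $f$ is the structure map and $s(T_i)=T_i$. This identifies $\rM(\calH)(A)$ with $H$. For $h_0,h_1:A\to B$, the markings $h_0x$ and $h_1x$ have
\[w_{01}=1-aZ_0(h_0,h_1),\qquad D_{01}(\dlog T_i)=Z_i(h_0,h_1).\]
Thus the representation of $G$ attached to $\rM(\calH)$ is \eqref{eq:epsilon}. In other words $\rho_\square\circ\rM\cong\mathrm{id}$, and $\rM$ is an equivalence by Theorem \ref{thm:local}.
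\end{proof}

\subsection{The inverse Simpson functor}

\begin{construction}\label{cons:F}
For $(\calH,\theta,\phi)\in\HIG^\nil_*(X)$, let $\rF(\calH)$ be the bundle $\calH\otimes_{\calO_X}\calO_{X_C}$, on which $g\in G_K$ acts by
\[\psi(g)^N\circ(1\otimes g)=(1+\pi a\mu c(g))^{-\phi/a}\circ(1\otimes g).\]
Its Higgs field is $-\theta$, where the twists are identified by $E^{-1}=\mu t^{-1}$. Its components in the basis $\dlog T_i/t$ are thus $-\mu\theta_i$. This is the functor $\rF$ of \cite{MW}.

The element $\psi(g)$ is the element $w_{01}$ attached to the pair $(f_\pi,gf_\pi)$. So $\psi(g)^N$ converges uniformly in $g$. Since $\psi$ is a cocycle, \eqref{eq:rules} shows that we have a continuous action. By \eqref{eq:rules} and \eqref{eq:psi}, the action of $g$ conjugates $\mu\theta_i$ to $g(\mu)\psi(g)\theta_i=\chi(g)\mu\theta_i$, so the Higgs field is equivariant. Hence $\rF(\calH)\in\HIG_{G_K}(X_C)$. We put $\rF_S=\rV\circ\rF$.
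\end{construction}

\begin{proof}[End of the proof of Theorem \ref{thm:global}]
We need a natural $G_K$-equivariant isomorphism
\[\rL(\Res\rM(\calH))|_{X_C}\cong\rV(\rF(\calH))\subset\calH\otimes_{\calO_X}\OC.\]
Let $U=\Spa(S,S^+)\in X_\proet/X_C$ be affinoid perfectoid, lying over an affine open $\Spf(R^+)$. Put $B=\Ainf(S^+)$, so that $(B/J^2)\ip=\mathbb B^+_\dR(U)/\mathrm{Fil}^2$. Let $\iota:R\to\calO\mathbb B^+_\dR(U)$ be the structure map. For a marking $x=(f,s)$ of $B$, the difference $\iota-s$ is a continuous derivation with values in $\mathrm{gr}^1\calO\mathbb B_\dR^+(U)$. So $D_x=(\iota-s)/f(E)$ is a linear map $\Omega^1_{R/K}\to\OC(U)$. Define
\[\beta_x:\rM(\calH)(B)\to H\otimes_R\OC(U),\qquad\beta_x(m)=\exp(\theta_{D_x})\,m_x.\]
We have $D_{x_0}+D_{01}=w_{01}D_{x_1}$. By \eqref{eq:rules}, it follows that
\begin{equation}\label{eq:beta}
\beta_{x_0}=w_{01}^N\,\beta_{x_1}.
\end{equation}
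In particular $\beta_x$ depends only on $f$, and we write it as $\beta_f$.

Taking for $f$ the composite of $f_\pi$ with $\Ainf(\calO_C)\to B$, we get a map of sheaves $\beta=\beta_{f_\pi}$ over $X_C$. Transport of structure gives $\beta_{gf_\pi}(gm)=(1\otimes g)\beta(m)$. By \eqref{eq:beta} we then have
\[\beta(gm)=\psi(g)^N(1\otimes g)\beta(m),\]
so $\beta$ is equivariant.

That $\beta$ is an isomorphism onto $\rV(\rF(\calH))$ can be checked locally. So let $R^+$ be framed and let $U$ lie over the associated toric tower. Choose the lift with $s(T_i)=[T_i^\flat]$. Then $D_x(\dlog T_i)=-\mu Y_i$, and $\beta=\exp(-\mu\sum_i\theta_iY_i)$ is the isomorphism \eqref{eq:V} for $\rF(\calH)$.
\end{proof}

\section{The Sen operator and full faithfulness}\label{sec:sen}

It remains to show that $\rF$ is fully faithful. This comes down to the following computation of invariants.

\begin{prop}\label{prop:invariants}
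Let $(H,\theta,\phi)$ be an enhanced Higgs module over $R$. The invariants of the action $g*x=\psi(g)^Ng(x)$ of $G_K$ on $H\otimes_RR_C=H\widehat\otimes_KC$ are $H^{\phi=0}$.
\end{prop}

\begin{proof}
Elements of $H^{\phi=0}$ are invariant by \eqref{eq:binomial}. For the converse, note that $N$ is a bounded operator on $H$. So there is a disc $\mathcal U\subset1+p^2\calO_C$ around $1$ on which the binomial series $w^N$ converges to $\exp(N\log w)$. On $\mathcal U$, the map $w\mapsto w^N$ is multiplicative and Galois equivariant, and its values commute with $N$.

Choose $\mu_0\in\overline K$ with $z=\mu/\mu_0\in\mathcal U$. Choose a finite extension $L/K$ that contains $\mu_0$ and satisfies $\chi(G_L)\subset\mathcal U$. For $g\in G_L$, formula \eqref{eq:psi} reads $\psi(g)g(z)=\chi(g)z$. Hence
\begin{equation}\label{eq:sen}
g*(z^Ny)=z^N\chi(g)^Ng(y)\qquad(g\in G_L,\ y\in H\widehat\otimes_KC).
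\end{equation}

Now let $x$ be invariant, and put $y=z^{-N}x$. Then
\begin{equation}\label{eq:y}
\chi(g)^Ng(y)=y\qquad(g\in G_L).
\end{equation}
In particular $y$ is fixed by $G_{L_\infty}$, so $y\in H\widehat\otimes_K\widehat L_\infty$ by Fact \ref{fact:tate}. The operators $\chi(g)^N$ act only on the factor $H$, so they commute with $1\otimes\tau_n$. Thus $y_n=(1\otimes\tau_n)y$ also satisfies \eqref{eq:y}. But $y_n$ is fixed by $G_{L_n}$. So $w^Ny_n=y_n$ for all $w$ in the open subgroup $\chi(G_{L_n})$ of $\bZ_p^\times$. Differentiating at $w=1$ gives $Ny_n=0$, and letting $n\to\infty$ gives $Ny=0$.

Therefore $\phi x=0$. It follows that $g(x)=g*x=x$ for all $g\in G_K$, and so $x\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:simpson}, \ref{thm:perfect} and \ref{thm:global} give the three equivalences, their compatibilities, and the commutativity of \eqref{eq:diagram}. The functors $\Res$, $\rL$ and $\rS$ involve no choices, and $\rho$ involves only $\pi$. By commutativity, $\rF$ and $\rF_S$ also depend only on $\pi$, up to canonical isomorphism. Assertion (1) is contained in Theorems \ref{thm:simpson} and \ref{thm:perfect}. Assertion (2) is Theorem \ref{thm:local}, since $\rho$ restricts to $\rho_\square$.

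Finally, let $\calH_1,\calH_2\in\HIG^\nil_*(X)$. Over an affine open of $\frakX$, let $H$ be the module of sections of $\calH_1^\vee\otimes\calH_2$. The morphisms $\rF(\calH_1)\to\rF(\calH_2)$ over this open are the invariant elements of $H\widehat\otimes_KC$ that are killed by $\theta$. By Proposition \ref{prop:invariants}, they form $H^{\phi=0,\,\theta=0}$, which is the set of morphisms $\calH_1\to\calH_2$. Morphisms glue, so $\rF$ is fully faithful. By \eqref{eq:diagram}, so are $\rF_S$ and $\Res$.
\end{proof}

\begin{rmk}
By \eqref{eq:sen}, the $R$-submodule $z^NH$ generates $\rF(H)$ over $R_C$, and $G_L$ acts on it by $\exp(N\log\chi(g))$. So $N=-\phi/E'(\pi)$ is the classical Sen operator of $\rF(H)$. This recovers the theorem of Gao that is proved in \cite[\S7]{MW} with locally analytic vectors.
\end{rmk}

\end{document}
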